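\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spectral theory without moments for strictly stationary solutions of spatial ARMA equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of a spatial ARMA equation on $\Z^d$ are determined up to solutions of the homogeneous equation. For every autoregressive polynomial, and without any moment assumption, we show that a strictly stationary solution of the homogeneous equation is a limit in probability of square integrable fields whose spectra shrink to the zero set of the polynomial on the torus. If this zero set is a finite union of cosets of closed subgroups, we determine all strictly stationary solutions: they are the stationary fields annihilated by every polynomial that vanishes on the zero set. This gives the complete list of strictly stationary solutions for planar ARMA models in lowest terms, and for three-dimensional autoregressions, whenever a linear solution exists.
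\end{abstract}
{\bfseries Keywords:} heavy tails, Liouville theorem, random fields, spatial ARMA model, spectral synthesis, strict stationarity.

\section{Introduction}

Let $Z=(Z_t)_{t\in\Z^d}$ be an i.i.d.\ complex-valued random field, let $B=(B_1,\dots,B_d)$ be the backward shift, and let $\Phi\ne0$ and $\Theta$ be Laurent polynomials in $d$ variables. The spatial ARMA model, which goes back to Whittle \cite{Whittle}, is the equation
\begin{equation}\label{arma}
\Phi(B)Y_t=\Theta(B)Z_t,\qquad t\in\Z^d .
\end{equation}
We want to know all its strictly stationary solutions. For this one has to understand the homogeneous equation
\begin{equation}\label{hom}
\Phi(B)W_t=0,\qquad t\in\Z^d .
\end{equation}
If $W$ is stationary with finite variance, then \eqref{hom} says exactly that the spectral measure of $W$ is concentrated on
\[
\Sigma=\{\xi\in\T^d:\ \Phi(e^{-i\xi})=0\}.
\]
The subject of this article is what remains of this description when no moments are assumed.

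For $d=1$, Brockwell and Lindner \cite{BL} settled existence and uniqueness of strictly stationary solutions of \eqref{arma}. For $d>1$, Drapatz \cite{Drapatz} studied linear and causal solutions, showed that a point of $\Sigma$ destroys uniqueness, and asked about the converse. Whether a stationary solution of \eqref{hom} has to be constant was a separate problem even for the discrete Laplacian. In the plane the answer follows from the Liouville theorem of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS}, see also \cite{BCG}. In all dimensions it was obtained recently by Bou-Rabee \cite{BR}. Section 1.6 of \cite{BR}, on the formalization of that paper, records the following extension: \eqref{hom} has only constant stationary solutions if and only if $\Sigma\subset\{0\}$. This answers Drapatz's question, and it is the closest earlier result. Here we treat the equations that do have nonconstant stationary solutions.

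Three things make $d>1$ harder than $d=1$. The solutions of \eqref{hom} form a space of infinite dimension. A stationary field without moments may grow arbitrarily fast, so that it has no Fourier transform and no spectral measure. Finally, when $\Sigma$ has positive dimension, \eqref{hom} can have ergodic solutions with arbitrarily heavy tails, so one cannot hope to show first that moments exist. The lattice is also essential: on $\mathbb R^2$ there are nonconstant stationary entire functions \cite{Weiss}.

Call a subset of $\T^d$ \emph{flat} if it is a finite union of cosets of closed subgroups. Finite sets are flat, and so are the zero sets of products of seasonal and directional difference operators. Let $W$ be a strictly stationary solution of \eqref{hom}. We prove the following.
\begin{enumerate}
\item For every $\Phi$, the field $W$ is a limit in probability of square integrable stationary fields whose spectra shrink to $\Sigma$ (Theorem \ref{approx}).
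\item If $\Sigma$ is flat, then $P(B)W=0$ for \emph{every} Laurent polynomial $P$ that vanishes on $\Sigma$, and $W$ is a sum of partially periodic fields, one for each coset (Corollary \ref{null}). So the stationary solutions depend only on the set $\Sigma$. The other complex zeros of $\Phi$, and the multiplicities of the zeros, play no role.
\item For every $\Phi$, the contribution of the flat connected components of $\Sigma$ splits off from $W$ and has the form in 2 (Theorem \ref{split}).
\end{enumerate}
We do not obtain a classification on components of $\Sigma$ that are not flat. There we only have the first statement. Such components do not occur in planar models in lowest terms, or in three-dimensional autoregressions, if the transfer function $\Theta/\Phi$ is square integrable.

From \cite{BR} we take the idea of multiplying $W$ by a polynomial of small degree that vanishes where $W$ is large. In \cite{BR} the product is then approximated by a polynomial and sign changes are counted, which is not possible for oscillating solutions. We need two new steps. First, the multiplier can be chosen close to $1$ in mean square. Second, the values $|W_t|$ in a box are the singular values of a matrix, and a few large values are a perturbation of small rank. This yields a Bernstein inequality in probability that is insensitive to the tails. Rounding a unitary operator to step functions, as we do in this step, is familiar from Fuglede's commutation theorem, whose version for measurable operators is in \cite{BCSZ}. The substitution $z\mapsto z^n$ in Lemma \ref{radical} was used for integer-valued configurations by Kari and Szabados \cite{KS}.

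Section 2 contains the approximation theorem and Section 3 the classification. In Section 4 we return to the ARMA equation, and in Section 5 we work out the planar model of first order.

We use the following notation. The torus $\T^d=(\mathbb R/2\pi\Z)^d$ carries the normalized Haar measure $|\cdot|$, distances are taken in the maximum norm, and $e_\xi(t)=e^{i\xi\cdot t}$. The ring of complex Laurent polynomials is $\cR$, and $B^aW_t=W_{t-a}$, so that $P(B)e_\xi=P(e^{-i\xi})e_\xi$. For $F\subset\T^d$ we put
\[
I(F)=\{P\in\cR:\ P(e^{-i\xi})=0\text{ for all }\xi\in F\}.
\]
\emph{Stationary} always means strictly stationary. The spectral measure $\mu_V$ of a square integrable stationary field is defined by $\E V_t\overline{V_0}=\int e_\xi(t)\,d\mu_V(\xi)$, without centering. Its support is the \emph{spectrum} of $V$. For a bounded Borel function $m$ on $\T^d$ we denote by $M_m$ the filter with transfer function $m$. It acts on such fields and on $\ell^2(\Z^d)$, and on all functions if $m$ is a trigonometric polynomial. Finally, $Q=\{0,\dots,N-1\}^d$ and $\|f\|_Q^2=N^{-d}\sum_{t\in Q}|f(t)|^2$.

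\section{Spectral approximation}

\begin{defi}
Let $F\subset\T^d$ be closed. A stationary field $W$ is \emph{carried by $F$} if, possibly on an extension of the probability space, there are square integrable fields $V^{(1)},V^{(2)},\dots$ such that
\begin{enumerate}
\item[(i)] $(W,V^{(1)},V^{(2)},\dots)$ is stationary,
\item[(ii)] $V^{(k)}_0\to W_0$ in probability,
\item[(iii)] every neighbourhood of $F$ contains the spectrum of $V^{(k)}$ for all large $k$.
\end{enumerate}
\end{defi}

Only the zero field is carried by the empty set.

\begin{theorem}\label{approx}
Every stationary solution of \eqref{hom} is carried by $\Sigma$.
\end{theorem}

We need two lemmas. The first is used in the same way in \cite{BR}.

\begin{lemma}\label{power}
If $w:\Z^d\to\C$ satisfies $\Phi(B)w=0$ and $p$ is a polynomial of total degree at most $n$, then $\Phi(B)^{n+1}(pw)=0$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Writing $\Phi(z)=\sum_kc_kz^k$, we have
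\[
\Phi(B)(pw)(t)=\sum_kc_k\bigl(p(t-k)-p(t)\bigr)\,w(t-k).
\]
Each term is a polynomial of degree at most $n-1$ times a solution, so induction applies.
\end{proof}

\begin{lemma}\label{poly}
Let $0<\delta\le1$, $n=\lceil6d\delta N\rceil$ and $r_N=N^{d/2}2^{-n}$. For every $S\subset Q$ there are $\eta\in[-\delta,\delta]^d$ and a polynomial $p$ of total degree at most $n$ such that $p=0$ on $S$ and
\[
\|p\|_Q\le1+r_N,\qquad \|e_{-\eta}\,p-1\|_Q\le\Bigl(\frac{2\pi}{\delta N}\Bigr)^{d/2}(\#S)^{1/2}+r_N .
\]
\end{lemma}

\begin{proof}
Let $D=\frac{2\pi}N\Z^d\cap[-\delta,\delta]^d$, so that $(\delta N/2\pi)^d\le\#D\le N^d$. The functions $e_\eta$, $\eta\in D$, are orthonormal for $\|\cdot\|_Q$. Let $H$ be their span, and define a linear map $T$ on $H$ by
\[
Te_\eta(t)=\sum_{j=0}^n\frac{(i\eta\cdot t)^j}{j!}.
\]
On $Q$ we have $|\eta\cdot t|\le d\delta N$, hence $|Te_\eta-e_\eta|\le(ed\delta N/(n+1))^{n+1}\le2^{-n}$. By the Cauchy--Schwarz inequality, $\|Tf-f\|_Q\le r_N\|f\|_Q$ for $f\in H$.

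The subspace $\{f\in H:Tf=0\text{ on }S\}$ has codimension at most $\#S$ in $H$. If $\Pi$ is the orthogonal projection onto it, then
\[
\sum_{\eta\in D}\|e_\eta-\Pi e_\eta\|_Q^2=\operatorname{tr}(1-\Pi)\le\#S .
\]
Choose $\eta$ for which the summand is smallest, and put $p=T\Pi e_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $U\supset\Sigma$ be open and $0<\eps<1$. For a suitable $N$, let $\theta$ be a uniformly distributed coset of $N\Z^d$ in $\Z^d$, independent of $W$. We construct a square integrable field $V$, which is a translation equivariant function of $(W,\theta)$, such that
\begin{equation}\label{goal}
\mu_V(\T^d\setminus U)=0,\qquad \PP(|V_0-W_0|>2\eps)\le4\eps .
\end{equation}
The theorem follows by doing this for the $1/k$-neighbourhood of $\Sigma$ and $\eps=1/k$, $k\ge2$, with independent cosets.

\emph{Step 1: the constants.} Put $a(\xi)=|\Phi(e^{-i\xi})|^2$. After scaling $\Phi$ we may assume $a\le1$. Let $\rho\ge1$ bound the degree of the trigonometric polynomial $a$ in each variable. We choose successively:
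\begin{itemize}
\item $b\in(0,1)$ with $\{a\le2b\}\subset U$;
\item $\delta\in(0,1]$ with $26d^2\rho\delta/b\le\eps$ and $|a(\xi+\eta)-a(\xi)|\le b$ for all $\xi$ and all $\eta\in[-\delta,\delta]^d$;
\item $K_1>0$ with $\PP(|W_0|>K_1)\le\eps$;
\item $K>0$ with $(2\pi/\delta)^d\,\PP(|W_0|>K)\le\eps^3/(4K_1^2)$;
\item $\tau>0$ with $4\cdot3^dK^2\tau^2\le\eps^3$;
\item a trigonometric polynomial $\chi$ with $|\chi|\le2$ everywhere, $|\chi|\le\tau$ on $\{a\le2b\}$ and $|\chi|\ge1$ outside $U$.
\end{itemize}
The last choice is possible by the Weierstrass theorem. From now on $N$ is large in terms of all these. Let $n$ and $r_N$ be as in Lemma \ref{poly}, and note that $r_N\to0$. Put $h=\lceil2(n+1)/b\rceil$. Then $h\le13d\delta N/b$, so
\begin{equation}\label{layer}
2d\rho h\le\eps N .
\end{equation}
Define
\[
g(x)=\sum_{j=0}^n\binom hjx^j(1-x)^{h-j}.
\]
The polynomial $1-g$ is divisible by $x^{n+1}$, and $0\le g\le1$ on $[0,1]$. For $b\le x\le1$ we have $hx\ge2(n+1)$, so Chebyshev's inequality for the binomial distribution gives $g(x)\le4/(hx)\le2/(n+1)$.

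\emph{Step 2: one box.} For each of the finitely many sets $S\subset Q$ fix a pair $(\eta,p)$ as in Lemma \ref{poly}. Take the pair belonging to $S=\{t\in Q:|W_t|>K\}$, and put $\psi=e_{-\eta}p$ and $v=\psi W$. Since $p$ vanishes on $S$,
\begin{equation}\label{vbound}
\|v\|_Q\le2K .
\end{equation}
Moreover $\E\#S=N^d\,\PP(|W_0|>K)$, so the choice of $K$ gives
\begin{equation}\label{psi}
\E\|\psi-1\|_Q^2\le\frac{\eps^3}{2K_1^2}+2r_N^2\le\frac{\eps^3}{K_1^2}.
\end{equation}
Let $A$ be the filter with transfer function $a(\cdot+\eta)$. It satisfies $A(e_{-\eta}f)=e_{-\eta}M_af$, and $M_a$ is a multiple of $\Phi(B)$. Lemma \ref{power} therefore gives $A^{n+1}v=0$, and hence $g(A)v=v$. Define
\[
u=g(A)(1_Qv).
\]
The filter $g(A)$ has range at most $\rho h$. So $u$ vanishes at distance more than $\rho h$ from $Q$, and $u=v$ on the set $Q^\circ$ of points at distance more than $\rho h$ from $\Z^d\setminus Q$. By \eqref{layer}, $\#(Q\setminus Q^\circ)\le\eps N^d$.

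If $a(\xi)\le2b$, then $|\chi(\xi)|\le\tau$. Otherwise $a(\xi+\eta)\ge b$. In both cases $|\chi(\xi)\,g(a(\xi+\eta))|\le\tau$ for large $N$. Parseval's identity and \eqref{vbound} give
\begin{equation}\label{ubound}
\sum_{t\in\Z^d}|u(t)|^2\le4K^2N^d,\qquad \sum_{t\in\Z^d}|M_\chi u(t)|^2\le4K^2\tau^2N^d .
\end{equation}

\emph{Step 3: gluing.} For $s\in\Z^d$ let $u^s$ and $\psi^s$ be the functions of Step 2 for the field $W_{s+\cdot}$, and put
\[
V'_t=\sum_{s\in\theta}u^s(t-s).
\]
This is an equivariant function of $(W,\theta)$. Both $u^s$ and $M_\chi u^s$ vanish at distance more than $N$ from $Q$, so at most $3^d$ terms contribute to $V'_0$ and to $(M_\chi V')_0$. Each $s$ belongs to $\theta$ with probability $N^{-d}$. By \eqref{ubound} and stationarity, $V'$ is square integrable and
\[
\mu_{V'}(\T^d\setminus U)\le\E|(M_\chi V')_0|^2\le3^dN^{-d}\,\E\sum_t|M_\chi u(t)|^2\le\eps^3 .
\]
So $V=M_{1_U}V'$ has the first property in \eqref{goal}, and $\PP(|V_0-V'_0|>\eps)\le\eps$.

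Let $s$ be the point of $\theta$ with $-s\in Q$. Then $-s$ is uniform on $Q$ and independent of $W$. If $-s\in Q^\circ$, no other box contributes to $V'_0$, and $V'_0=\psi^s(-s)W_0$. Hence $|V'_0-W_0|\le\eps$ unless
\[
-s\notin Q^\circ,\qquad\text{or}\quad |W_0|>K_1,\qquad\text{or}\quad|\psi^s(-s)-1|>\eps/K_1 .
\]
Each of these events has probability at most $\eps$, the last one by \eqref{psi}. This proves \eqref{goal}.
\end{proof}

\section{Solutions for flat zero sets}

Suppose that $P$ vanishes on $\Sigma$ and let $V^{(k)}$ approximate $W$ as above. Then $P(B)V^{(k)}$ is small in mean square compared with $V^{(k)}$. This does not help, because the variance of $V^{(k)}$ may grow arbitrarily fast. We need an inequality between distribution functions instead.

\begin{lemma}\label{matrix}
Let $V$ be a square integrable stationary field whose spectrum lies in the open set $U\subset\T^d$. Let $m$ be a continuous function on $\T^d$ and let $E\subset\T^d$ be closed. Suppose that
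\begin{equation}\label{factor}
m(\xi-\eta)=\sum_{l=1}^Lf_l(\xi)g_l(\eta)\qquad\text{whenever }\xi-\eta\in U\text{ and }\eta\notin E,
\end{equation}
where $\sum_l\sup|f_l|\sup|g_l|\le\beta$. Then, for all $K>0$,
\[
\PP\bigl(|(M_mV)_0|>\beta K\bigr)\le L\,\PP(|V_0|>K)+|E| .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset\T^d$ be the group of points with $N\xi=0$, and put $\hat V(\xi)=N^{-d}\sum_{t\in Q}V_te^{-i\xi\cdot t}$. Define two functions on $Q$ by
\[
v=\sum_{\xi\in\Gamma\cap U}\hat V(\xi)e_\xi,\qquad w=\sum_{\xi\in\Gamma\cap U}m(\xi)\hat V(\xi)e_\xi .
\]
With the Fej\'er weights $\Delta(\lambda)=|N^{-d}\sum_{t\in Q}e_\lambda(t)|^2$, the spectral representation of $V$ gives
\[
\E\|w-M_mV\|_Q^2=\int\sum_{\xi\in\Gamma}|m(\xi)1_U(\xi)-m(\lambda)|^2\,\Delta(\lambda-\xi)\,d\mu_V(\lambda).
\]
For fixed $\lambda$ the weights $\Delta(\lambda-\xi)$, $\xi\in\Gamma$, sum to one and concentrate at $\lambda$ as $N\to\infty$. The function $m1_U$ is continuous at every point of the spectrum. By dominated convergence, applied also to $m\equiv1$,
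\begin{equation}\label{cyclic}
\E\|w-M_mV\|_Q^2\to0,\qquad\E\|v-V\|_Q^2\to0 .
\end{equation}

Let $X$ and $X'$ be the operators of multiplication by $v$ and by $w$ on functions on $Q$. In the orthonormal basis $(e_\xi)_{\xi\in\Gamma}$ their matrix entries are
\[
X_{\xi\eta}=1_U(\xi-\eta)\hat V(\xi-\eta),\qquad X'_{\xi\eta}=m(\xi-\eta)X_{\xi\eta}.
\]
Let $F_l$ and $G_l$ be the diagonal matrices in this basis with entries $f_l(\xi)$ and $g_l(\eta)$. By \eqref{factor}, the matrix $X'-\sum_lF_lXG_l$ vanishes outside the columns $\eta\in E$.

Fix $\eps>0$ and put $K'=K+\eps$. Splitting $v$ according to whether $|v|\le K'$, we write $X$ as an operator of norm at most $K'$ plus an operator of rank $\#\{|v|>K'\}$. It follows that $X'=X_1+X_2$, where
\[
\|X_1\|\le\beta K',\qquad\operatorname{rank}X_2\le L\,\#\{|v|>K'\}+\#(\Gamma\cap E).
\]
A nonzero function $f$ supported in $\{|w|>\beta K'\}$ satisfies $\|X'f\|_Q>\beta K'\|f\|_Q$, so it is not in the kernel of $X_2$. Hence
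\[
\#\{|w|>\beta K'\}\le L\,\#\{|v|>K'\}+\#(\Gamma\cap E).
\]
Divide by $N^d$, take expectations and let $N\to\infty$. Since $E$ is closed, $\limsup N^{-d}\#(\Gamma\cap E)\le|E|$. With \eqref{cyclic} we obtain
\[
\PP\bigl(|(M_mV)_0|>\beta K'+\eps\bigr)\le L\,\PP(|V_0|>K)+|E| .
\]
Now let $\eps\to0$.
\end{proof}

The lemma is useful when $\beta$ can be made small while $L$ stays bounded. This is the case for products of binomials.

\begin{prop}\label{binom}
Let $P(z)=\prod_{j=1}^r(1-c_jz^{a_j})$ with $a_j\in\Z^d\setminus\{0\}$ and $|c_j|=1$. If the stationary field $W$ is carried by $\{\xi:P(e^{-i\xi})=0\}$, then $P(B)W=0$.
\end{prop}

\begin{proof}
Put $m(\xi)=P(e^{-i\xi})$, $x_j=x_j(\xi)=c_je^{-ia_j\cdot\xi}$ and $y_j=y_j(\eta)=e^{-ia_j\cdot\eta}$. Then
\[
m(\xi-\eta)=\prod_j(1-x_j\overline{y_j}).
\]
Cut the unit circle into $M$ half-open arcs of equal length. For a point $x$ of the circle let $\tilde x$ be the midpoint of its arc, so that $|x-\tilde x|\le\pi/M$.

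Given $\delta>0$, let $U$ be the set of $\zeta\in\T^d$ for which some $x_j(\zeta)$ has angular distance less than $\delta$ from $1$. This is a neighbourhood of the zero set of $m$. Let $E$ be the set of $\eta$ for which some $y_j(\eta)$ has angular distance at most $\delta$ from an endpoint of an arc. As $a_j\ne0$, we have $|E|\le rM\delta/\pi$.

If $\xi-\eta\in U$ and $\eta\notin E$, then $\tilde x_j=\tilde y_j$ for some $j$, and so $\prod_j(1-\tilde x_j\overline{\tilde y_j})=0$. We subtract this product from $m(\xi-\eta)$ and expand. With $x_J=\prod_{j\in J}x_j$, and $\tilde x_J,y_J,\tilde y_J$ the corresponding products,
\[
m(\xi-\eta)=\sum_{\emptyset\ne J\subset\{1,\dots,r\}}(-1)^{\#J}\Bigl[(x_J-\tilde x_J)\,\overline{y_J}+\tilde x_J\,\overline{(y_J-\tilde y_J)}\Bigr].
\]
This is \eqref{factor} with $L\le2^{r+1}$ and $\beta=2^{r+1}r\pi/M$. Apply Lemma \ref{matrix} to the approximating fields $V^{(k)}$ and let $k\to\infty$. This gives
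\[
\PP\Bigl(|P(B)W_0|>\frac{2^{r+1}r\pi K}M\Bigr)\le2^{r+1}\,\PP(|W_0|\ge K)+\frac{rM\delta}\pi .
\]
Let first $\delta\to0$, then $M\to\infty$, and finally $K\to\infty$.
\end{proof}

A coset of a closed subgroup of $\T^d$ has the form
\[
C=C(\Lambda,\xi^0)=\{\xi:\ e^{ia\cdot\xi}=e^{ia\cdot\xi^0}\text{ for all }a\in\Lambda\}
\]
with a subgroup $\Lambda\subset\Z^d$. The ideal $I(C)$ is generated by the binomials $1-e^{ia\cdot\xi^0}z^a$, $a\in\Lambda$. Indeed, modulo these binomials every polynomial is a combination of monomials whose exponents are distinct modulo $\Lambda$, and such monomials are linearly independent on $C$. Thus $I(C)$ annihilates a function $w$ if and only if
\begin{equation}\label{periodic}
w(t+a)=e^{ia\cdot\xi^0}w(t)\qquad\text{for all }t\in\Z^d,\ a\in\Lambda .
\end{equation}
We then call $w$ \emph{$C$-periodic}.

The ideal of a union of cosets is in general larger than the product of their ideals. The next lemma closes this gap. We call $W$ \emph{tight} if $\sup_t\PP(|W_t|>K)\to0$ as $K\to\infty$.

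\begin{lemma}\label{radical}
Let $C_1,\dots,C_r$ be cosets and $I_j=I(C_j)$. If a tight random field $W$ is annihilated by $I_1\cdots I_r$, then it is annihilated by $I=I_1\cap\dots\cap I_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. For $P\in I_j$ the field $P(B)W$ is tight and annihilated by $\prod_{i\ne j}I_i$. By the induction hypothesis it is annihilated by $I$. So $JI$ annihilates $W$, where $J=I_1+\dots+I_r$. If $J=\cR$ we are done.

Otherwise, by Hilbert's Nullstellensatz, the generating binomials have a common zero in $(\C\setminus\{0\})^d$. Dividing each coordinate by its modulus gives another common zero. So the cosets have a common point $\xi^0$. Replacing $W$ by the tight field $e_{-\xi^0}W$, we may assume that $C_j=C(\Lambda_j,0)$ for all $j$.

Let $\Lambda=\Lambda_1+\dots+\Lambda_r$, let $\cR_0$ be the span of the monomials $z^a$ with $a\in\Lambda$, and let $\mm$ be the ideal of $\cR_0$ consisting of the polynomials that vanish at $(1,\dots,1)$. Then $\mm\subset J$. Each $I_j$ is homogeneous for the grading of $\cR$ by $\Z^d/\Lambda$. Hence so is $I$, and $I$ is generated by $I_0=I\cap\cR_0$. By the Artin--Rees lemma \cite[Corollary 10.10]{AM} there is a $k$ with $\mm^k\cap I_0\subset\mm I_0$. Therefore $\mm^k\cap I_0$ annihilates $W$.

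Let $P\in I_0$ and put $P_n(z)=P(z_1^n,\dots,z_d^n)$ for $n\ge0$. Since the $C_j$ are groups, $P_n\in I_0$ and $P_0=0$. For $a\in\Lambda$, the $k$th difference of the sequence $n\mapsto z^{na}$ is $z^{na}(z^a-1)^k\in\mm^k$. So the $k$th difference of $n\mapsto P_n$ lies in $\mm^k\cap I_0$. Consequently, for fixed $t$, the sequence
\[
n\mapsto P_n(B)W_t
\]
is almost surely a polynomial in $n$. Each of its terms is a linear combination of a fixed number of values of $W$ with fixed coefficients, so the sequence is bounded in probability. The polynomial is thus almost surely constant. Comparing $n=1$ with $n=0$ gives $P(B)W_t=0$.
\end{proof}

\begin{theorem}\label{flat}
Let $F=C_1\cup\dots\cup C_r$ be flat and let $W$ be a stationary field carried by $F$. Then $P(B)W=0$ for every $P\in I(F)$. Moreover, $W=W^1+\dots+W^r$ with $C_j$-periodic random fields $W^j$.
\end{theorem}

\begin{proof}
There is nothing to prove if $F=\emptyset$ or if some $C_j$ is the whole torus. Otherwise take one nonzero generating binomial from each $I(C_j)$. Their product vanishes on $F$, so it annihilates $W$ by Proposition \ref{binom}. These products generate $I(C_1)\cdots I(C_r)$, and Lemma \ref{radical} gives the first claim.

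The second claim is linear algebra. Identify a function $w$ on $\Z^d$ with the linear functional $P\mapsto P(B)w(0)$ on $\cR$. An ideal annihilates $w$ if and only if the functional vanishes on it. The natural map $\cR/I(F)\to\bigoplus_j\cR/I(C_j)$ is injective. Composing with a fixed linear left inverse, we write every functional that vanishes on $I(F)$ as a sum of functionals that vanish on the $I(C_j)$. Each $W^j_t$ obtained in this way is a finite linear combination of values of $W$, and so it is measurable.
\end{proof}

Theorems \ref{approx} and \ref{flat} together give the classification.

\begin{corollary}\label{null}
Suppose that $\Sigma=C_1\cup\dots\cup C_r$ is flat. For a stationary field $W$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi(B)W=0$;
\item[(ii)] $P(B)W=0$ for every $P\in I(\Sigma)$;
\item[(iii)] $W$ is almost surely a sum of $C_j$-periodic fields, $j=1,\dots,r$.
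\end{enumerate}
If $\Sigma$ is finite, this means that $W_t=\sum_{\xi\in\Sigma}A_\xi e^{i\xi\cdot t}$ with random variables $A_\xi$.
\end{corollary}

Here (iii) implies (i) because $\Phi\in I(C_j)$ for each $j$. We do not assert in (iii) that the summands are stationary.

\begin{example}
Let $d=3$ and $\Phi=1+z_1+z_2+z_3$. Four complex numbers of modulus one with sum zero form two opposite pairs. So $\Sigma$ is the union of three circles, namely $\{z_1=-1,\ z_2=-z_3\}$ and its images under permutations of the coordinates. Every stationary solution of \eqref{hom} is therefore of the form
\[
W_t=(-1)^{t_1+t_2}f_1(t_2+t_3)+(-1)^{t_2+t_3}f_2(t_3+t_1)+(-1)^{t_3+t_1}f_3(t_1+t_2)
\]
with random sequences $f_j$. In particular it also solves the reflected equation $\Phi(B^{-1})W=0$, which a general solution of \eqref{hom} does not. Independent i.i.d.\ sequences $f_j$ with any symmetric law give a stationary solution, so the tails can be arbitrarily heavy.
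\end{example}

For a general $\Phi$ the flat components of $\Sigma$, and in particular its isolated points, can be treated separately from the rest.

\begin{theorem}\label{split}
Let $F\subset\Sigma$ be flat and suppose that $\Sigma\setminus F$ is closed.
\begin{enumerate}
\item[(i)] On an extension of the probability space, every stationary solution of \eqref{hom} is a sum $W'+W''$ of jointly stationary solutions, where $W'$ is annihilated by $I(F)$ and $W''$ is carried by $\Sigma\setminus F$.
\item[(ii)] If $0\in F$, then $\Phi(B)W_t=c$, $t\in\Z^d$, has no stationary solution for any constant $c\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose open sets $U_1\supset F$ and $U_2\supset\Sigma\setminus F$ with disjoint closures, and a continuous function $m$ that equals $1$ on $U_1$ and $0$ on $U_2$. Put $U=U_1\cup U_2$. Partition $\T^d$ into sets $D_1,\dots,D_L$ of diameter less than the distance between $U_1$ and $U_2$. Then \eqref{factor} holds with $E=\emptyset$, $f_l=1_{U_1+D_l}$ and $g_l=1_{D_l}$. By Lemma \ref{matrix},
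\begin{equation}\label{cont}
\PP\bigl(|(M_mV)_0|>LK\bigr)\le L\,\PP(|V_0|>K),\qquad K>0,
\end{equation}
for every square integrable stationary field $V$ with spectrum in $U$.

Let $W$ be carried by $\Sigma$, with approximating fields $V^{(k)}$. Applying \eqref{cont} to $V^{(k)}-V^{(l)}$, we see that $M_mV^{(k)}$ converges in probability to a field $W'$, which is jointly stationary with $W$ and the $V^{(k)}$. By construction $W'$ is carried by $F$, and $W''=W-W'$ is carried by $\Sigma\setminus F$. By Theorem \ref{flat}, $I(F)$ annihilates $W'$. In particular $\Phi(B)W'=0$. Together with Theorem \ref{approx} this proves (i).

In (ii) we have $\Phi(1,\dots,1)=0$. A stationary solution of $\Phi(B)W=c$ therefore satisfies $\Phi(B)^2W=0$. It is carried by $\Sigma$, by Theorem \ref{approx} applied to $\Phi^2$. The fields $\Phi(B)V^{(k)}-c$ tend to zero in probability and have spectrum in $U$ for large $k$. Since $m(0)=1$, inequality \eqref{cont} shows that $\Phi(B)M_mV^{(k)}-c\to0$ in probability. Hence $c=\Phi(B)W'=0$.
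\end{proof}

\begin{example}
Part (ii) fails for vector-valued models. Tsirelson \cite{Tsirelson} constructed a stationary field $(W^1,W^2)$ on $\Z^2$ with $(1-B_1)W^1+(1-B_2)W^2=1$. Extend it to $\Z^3$ so that it does not depend on $t_3$. Then
\[
\begin{pmatrix}1-B_1&1-B_2\\0&1-B_3\end{pmatrix}\begin{pmatrix}W^1\\W^2\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix},
\]
although the matrix polynomial vanishes at $(1,1,1)$ and its determinant has a flat zero set.
\end{example}

\section{Strictly stationary solutions of the ARMA equation}

Two stationary solutions of \eqref{arma} need not be jointly stationary a priori, so their difference is not directly covered by Section 3. A coupling removes this difficulty. Neither the following theorem nor its corollary uses the independence of the noise.

\begin{theorem}\label{armathm}
Suppose that $\Sigma$ is contained in the flat set $F=C_1\cup\dots\cup C_r$, and let $Y$ and $Y'$ be stationary solutions of \eqref{arma}. Then $P(B)Y=P(B)Y'$ for every $P\in I(F)$, and this field is a measurable function of $Z$. Consequently $Y'-Y$ is a sum of $C_j$-periodic fields.
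\end{theorem}

\begin{proof}
Put $X=\Theta(B)Z$. Since $X=\Phi(B)Y=\Phi(B)Y'$, the pairs $(X,Y)$ and $(X,Y')$ are stationary. Let $(\tilde X,\tilde Y,\tilde Y')$ be such that $(\tilde X,\tilde Y)$ and $(\tilde X,\tilde Y')$ have the laws of these pairs, and $\tilde Y$ and $\tilde Y'$ are conditionally independent given $\tilde X$. These requirements determine the law of the triple and are preserved by translations. So the triple is stationary, and $\tilde Y'-\tilde Y$ is a stationary solution of \eqref{hom}.

By Theorems \ref{approx} and \ref{flat}, $P(B)\tilde Y=P(B)\tilde Y'$. Two conditionally independent random elements that coincide almost surely are a function of the conditioning variable. Hence both sides equal $h(\tilde X)$ for a measurable map $h$. The identities $P(B)\tilde Y=h(\tilde X)$ and $P(B)\tilde Y'=h(\tilde X)$ involve only the laws of the two pairs, so $P(B)Y=h(X)=P(B)Y'$. The last claim follows as in Theorem \ref{flat}.
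\end{proof}

For $\Sigma=\emptyset$ we may take $P=1$, and we recover the uniqueness statement that follows from \cite{BR}. At a unit root, the location of the noise is rigid.

\begin{corollary}
Suppose that $0\in\Sigma$, that the connected component of $\Sigma$ containing $0$ is flat, and that $\Theta(1,\dots,1)\ne0$. Then there is at most one $c\in\C$ for which \eqref{arma} with noise $Z+c$ has a stationary solution.
\end{corollary}

\begin{proof}
Given solutions for $c$ and $c'$, the coupling of the previous proof yields a stationary $W$ with $\Phi(B)W=\Theta(1,\dots,1)(c'-c)$. The real algebraic set $\Sigma$ has finitely many connected components \cite{BCR}, so Theorem \ref{split}(ii) applies.
\end{proof}

In low dimensions we can now list all solutions. The transfer function $\Theta(e^{-i\cdot})/\Phi(e^{-i\cdot})$ is square integrable whenever the noise is nondeterministic and a linear solution $Y_t=\sum_k\psi_kZ_{t-k}$ exists, with almost sure absolute convergence \cite[Theorem 2.2]{Drapatz}.

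\begin{theorem}\label{list}
Let $d\le3$ and suppose that $\Phi$ and $\Theta$ have only finitely many common zeros on the torus. This holds if $d=2$ and $\Phi,\Theta$ are coprime, and also if $\Theta\equiv1$. Suppose further that the transfer function is square integrable and that \eqref{arma} has a solution of the form $Y_t=f(Z_{t+\cdot})$, for instance a linear one. Then $\Sigma$ is finite, and every stationary solution of \eqref{arma} is of the form
\begin{equation}\label{all}
Y'_t=Y_t+\sum_{\xi\in\Sigma}A_\xi e^{i\xi\cdot t}.
\end{equation}
Conversely, \eqref{all} always solves \eqref{arma}. It is jointly stationary with $Z$ if and only if $A=(A_\xi)_{\xi\in\Sigma}$ is independent of $Z$ and has the same law as $R_sA=(e^{i\xi\cdot s}A_\xi)_{\xi\in\Sigma}$ for every $s\in\Z^d$.
\end{theorem}

\begin{proof}
The set $\Sigma$ is finite for $d=1$. Let $d\in\{2,3\}$. If the real algebraic set $\Sigma$ were infinite, it would contain a regular analytic arc $\gamma$, see \cite{BCR}. At some point of $\gamma$ the function $\Theta(e^{-i\cdot})$ does not vanish. Near that point the modulus of the transfer function is at least a constant times $\operatorname{dist}(\cdot,\gamma)^{-1}$, which is not square integrable for $d\le3$. So $\Sigma$ is finite, and \eqref{all} follows from Theorem \ref{armathm}.

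The vector $A$ is a linear function of finitely many values of $Y'-Y$. Therefore $(Y',Z)$ is stationary if and only if $(R_sA,Z_{s+\cdot})$ has the law of $(A,Z)$ for all $s$. The stated conditions are clearly sufficient for this, and the invariance of the law of $A$ is necessary.

It remains to show that independence is necessary. Let $g$ be a bounded centered function of finitely many coordinates of $Z$. Let $h(A)$ be $\exp(-\sum_\xi|A_\xi|^2)$ times a monomial in the $A_\xi$ and their conjugates. Then $h(R_sA)=e_\lambda(s)h(A)$ for some $\lambda\in\T^d$, and so
\[
\E\,h(A)g(Z)=\E\Bigl[h(A)\,N^{-d}\sum_{s\in Q}e_\lambda(s)\,g(Z_{s+\cdot})\Bigr].
\]
The variables $g(Z_{s+\cdot})$ are centered and finitely dependent, so the average tends to zero in mean square. Hence $\E\,h(A)g(Z)=0$. The functions $h$ span a dense subspace of the continuous functions vanishing at infinity, and independence follows.
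\end{proof}

\section{The planar model of first order}

Consider, as in \cite[Section 4]{Drapatz},
\[
\Phi(z_1,z_2)=1-\phi_1z_1-\phi_2z_2-\phi_3z_1z_2,\qquad\phi_1,\phi_2,\phi_3\in\mathbb R .
\]
If $\phi_3=-\phi_1\phi_2$, then $\Phi=(1-\phi_1z_1)(1-\phi_2z_2)$ and $\Sigma$ is flat. The stationary solutions of \eqref{hom} are the stationary fields of the form
\[
\phi_1^{t_1}f(t_2)+\phi_2^{t_2}g(t_1),
\]
where the first term is present only if $|\phi_1|=1$ and the second only if $|\phi_2|=1$.

Now let $\phi_3\ne-\phi_1\phi_2$. Then $1-\phi_1z_1$ and $\phi_2+\phi_3z_1$ have no common zero, so every $\xi_1$ belongs to at most one point of $\Sigma$. It belongs to one exactly when these two expressions have the same modulus at $z_1=e^{-i\xi_1}$, that is, when
\[
1+\phi_1^2-\phi_2^2-\phi_3^2=2(\phi_1+\phi_2\phi_3)\cos\xi_1 .
\]
Unless this holds identically, $\Sigma$ has at most two points, and the stationary solutions of \eqref{hom} are sums of at most two plane waves with random amplitudes. It holds identically if and only if $\phi_1=-\phi_2\phi_3$ and $\phi_3=\pm1$. If in addition $\phi_2=0$, then $\Phi=1\mp z_1z_2$, and the solutions are $\phi_3^{t_1}f(t_1-t_2)$.

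This leaves the parameters
\[
\phi_3=\pm1,\qquad\phi_1=-\phi_2\phi_3,\qquad\phi_2\notin\{0,1,-1\},
\]
for which $\Sigma$ is a curve that is not flat, and $1/\Phi$ is not square integrable. Theorem \ref{approx} applies here, but the argument of Proposition \ref{binom} does not. We do not know whether statements (i) and (ii) of Corollary \ref{null} are equivalent for these parameters, or for general $\Phi$.

\end{document}
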